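\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Orbitally dark excitons and Stokes shift in strained ZnS/CdS
nanoheterostructures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The low-energy excitons of spherical quantum-dot quantum wells are analyzed
within the isotropic multiband effective-mass model, with lattice-mismatch
strain. For a hole bound to a thin well layer we prove that the lowest exciton
of orbital angular momentum $J$ has parity $(-1)^{J+1}$ and is therefore dipole
forbidden. The Coulomb attraction is kept to all orders. The result holds for
any radius, any electron confinement, and any light hole lighter than the heavy
hole. The resonant Stokes shift thus always contains a positive orbital term in
addition to the exchange splitting. With both carriers in the well, we bound
this term explicitly from below and show that it exceeds a constant times the
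inverse square radius at all sizes. The spin-orbit interaction is then added.
For wells of arbitrary thickness, a closed-form threshold on the strain
guarantees a $P$-like hole ground state.
\end{abstract}

\maketitle

%\section{Introduction}

Semiconductor nanocrystals (NC's) can be grown as a sequence of concentric
layers. In a quantum-dot quantum well (QDQW), one or two monolayers of a
narrow-gap compound are enclosed by a wide-gap host and trap the carriers near a
spherical surface. The best known examples are CdS/HgS/CdS,\cite{mk96} which is
nearly lattice matched, and ZnS/CdS/ZnS,\cite{le01} where the mismatch is about
7\%. Their resonant Stokes shift measures the distance from the lowest
absorbing exciton to the ground state.

In a tight-binding (TB) study of unstrained ZnS/CdS structures, P\'erez-Conde
and Bhattacharjee \cite{pb03} predicted an enhanced shift: 53 meV in a QDQW,
against 12 meV in a CdS NC of similar size. Strain was later included in TB
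\cite{dz06} and density-functional \cite{ka11} calculations. For CdS/HgS/CdS,
multiband \cite{jb98,fp04} and TB \cite{xb02,bj03} calculations give a dark or
dim ground state, and Ref.~\onlinecite{bj03} traced the shift to the splitting
of the two lowest hole levels. Such orderings are delicate. In plain NC's the
order of the $S$- and $P$-like holes depends on the parameters and the
method,\cite{dw06} and the Coulomb interaction can reverse it.\cite{fp02} These
works, like more recent ones on layered NC's,\cite{tt15,go19} treat particular
structures numerically. The electron-hole attraction, when included, is taken in
first order, in the Hartree approximation, or in a finite set of configurations.
The exciton on a sphere has been studied analytically for nondegenerate
bands,\cite{lo12} where the ground state is bright.

Here we prove that in a thin spherical well the orbitally dark exciton lies
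lowest, whatever the strength of the Coulomb correlation, and we bound its
distance to the bright exciton. To our knowledge neither result has been
obtained before. We first set up the model. We then derive the ordering and the
bounds, add the spin-dependent interactions, treat thick wells, and compare with
Ref.~\onlinecite{pb03}.

%\section{Theory}

The spin-orbit splitting is small in the sulfides, so we begin with the
threefold $p$-like valence band.\cite{dk55} The hole envelope is a vector field
$\mathbf u(\mathbf r)$, with energy
\begin{equation}
\mathcal E=\int\!\big[B|\nabla\mathbf u|^2+C_0|\nabla\!\cdot\!\mathbf u|^2
+V|\mathbf u|^2+D|\mathbf n\!\cdot\!\mathbf u|^2\big]d^3r .
\label{hole}
\end{equation}
Here $\mathbf n=\mathbf r/r$, $B=\hbar^2/2m_h$, and $C_0=\hbar^2/2m_l-B>0$,
where $m_h$ and $m_l$ are the heavy and light masses. The potential $V(r)$
contains the band offsets and the strain shift of the tangential $p$ orbitals.
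The term $D(r)$ is the strain splitting between radial and tangential orbitals.

We take the same hole masses and isotropic elastic constants in all layers. A
misfit $\kappa(r)$ then acts like a radial thermal expansion, which gives
\cite{tg70}
\[
\varepsilon_{rr}-\varepsilon_{\theta\theta}
=\frac{1+\nu}{1-\nu}\,[\kappa(r)-\bar\kappa(r)],
\]
where $\nu$ is the Poisson ratio and $\bar\kappa$ is the volume average of
$\kappa$ inside the radius $r$. With the shear deformation potential $b_v<0$ one
has $D=3|b_v|(\varepsilon_{rr}-\varepsilon_{\theta\theta})$.\cite{bp74} In a CdS
well of misfit $\kappa_0>0$ on a ZnS core of radius $r_{co}$,
\begin{equation}
D(r)=3|b_v|\,\frac{1+\nu}{1-\nu}\,\kappa_0\,(r_{co}/r)^3>0 .
\label{strain}
\end{equation}
In the core $D=0$. In the clad $D$ is smaller by a factor of order $w/R$, where
$w$ is the width of the well and $R$ its radius.

Let $j$ be the angular momentum of the hole, spin excluded, and put $L=j(j+1)$.
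For $j\ge1$ the electric and magnetic vector harmonics are
$\mathbf E_{jm}=r\nabla Y_{jm}/\sqrt L$ and
$\mathbf M_{jm}=\mathbf n\times\mathbf E_{jm}$. Their parities are $(-1)^j$ and
$(-1)^{j+1}$. The usual $S$-like hole is $E1$, and the $P$-like hole is $M1$.
Inserting $r\mathbf u=aY_{jm}\mathbf n+b\mathbf E_{jm}+p\mathbf M_{jm}$ in
Eq.~(\ref{hole}) gives
\begin{align}
\mathcal E={}&\mathcal T_j[a]+\mathcal T_j[b]+\mathcal T_j[p]\nonumber\\
&+\int\!\Big[B\,\frac{2a^2-4\sqrt L\,ab}{r^2}+C_0S^2+Da^2\Big]dr,
\label{radial}
\end{align}
with $\mathcal T_j[f]=\int[Bf'^2+(BL/r^2+V)f^2]dr$ and
$S=a'+a/r-\sqrt L\,b/r$.

For a thin well, let $z=r-R$, and let $f(z)>0$ be the normalized ground state of
$-B\partial_z^2+V$, with energy $E_z$. The lowest subband is tangential, because
a radial polarization costs the additional energy $C_0a'^2+Da^2$. Its magnetic
states have $p=f$ and energy $E_z+BL/R^2$. Its electric states have $b=f$ and a
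first-order admixture $a=\sqrt L\,\phi(z)/R$. To order $R^{-2}$,
Eq.~(\ref{radial}) gives them the energy $E_z+(B+C)L/R^2$, where
\begin{equation}
C=\min_\phi\!\int\!\big[B\phi'^2+(V-E_z+D)\phi^2+C_0(\phi'-f)^2\big]dz .
\label{C}
\end{equation}
The first two terms have a nonnegative integral. The last cannot vanish
identically, since $\int\phi'dz=0$ while $\int f\,dz>0$. Hence $C>0$ for every
well profile, and at fixed $V$ it increases with $D$.

As an example, take impenetrable barriers and $D=0$, and put
$\mu=\sqrt{m_l/m_h}$ and $k=\pi/w$. The minimizer is
$\phi=\sqrt{2/w}\,k^{-1}[\sin kz-\sin(\mu kz)/\sin(\pi\mu/2)]$, so that
\begin{equation}
C=C_0\Big(1-\int f\phi'dz\Big)=\frac{4B}{\pi\mu}\cot\frac{\pi\mu}{2}.
\label{Chard}
\end{equation}
This is the three-band counterpart of Nedorezov's in-plane mass for a flat
film.\cite{ne71}

We now restrict the hole to the lowest subband, as is appropriate when $w$ is
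small compared with $R$ and with the exciton Bohr radius. The exciton
Hamiltonian becomes
\begin{equation}
H=H_r+\eta\,\mathbf l^2+(\beta+c\,\Pi_E)\,\mathbf j^2-W .
\label{H}
\end{equation}
Here $\beta=B/R^2$, $c=C/R^2$, and $\Pi_E$ projects onto the electric harmonics.
The electron has angular momentum $\mathbf l$, and $\eta=\hbar^2/2m_er_e^2$. Its
radial Hamiltonian $H_r$ may contain any potential that confines it to the NC.

We need one property of the attraction $W$. As a function of the angle $\gamma$
between the two carriers,
\begin{equation}
W=\sum_{n\ge0}w_n(r_e)\,(1+\cos\gamma)^n,\qquad w_n>0 .
\label{cone}
\end{equation}
For the Coulomb potential this is the binomial expansion of
\[
\sum_kt^kP_k(\cos\gamma)=[(1+t)^2-2t(1+\cos\gamma)]^{-1/2},
\]
with $0<t\le1$. The property survives if the NC, of permittivity $\epsilon$, is
placed in a medium with $\epsilon'<\epsilon$. The image term \cite{br84} is the
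same Legendre series, with coefficients proportional to
\[
\frac{k+1}{k+\sigma}=1+(1-\sigma)\int_0^1\xi^{k+\sigma-1}d\xi,\qquad
\sigma=\frac{\epsilon'}{\epsilon+\epsilon'} .
\]
It is therefore a positive superposition of Coulomb kernels.

The model is a continuum one with spherical symmetry. It omits band warping,
piezoelectric fields and faceting. The shape matters, since a tetrahedral QDQW
can have a bright ground state.\cite{fp04} Within the model, the statements on
Eq.~(\ref{H}) that follow involve no further approximation.

%\section{Results and Discussion}

Our main result is a parity rule. \emph{For each value $J$ of the angular
momentum $\mathbf l+\mathbf j$, the lowest level of $H$ is a single multiplet of
parity $(-1)^{J+1}$.} A dipole transition requires $J=1$ and odd parity, so all
these levels are dark. The proof uses the Perron-Frobenius argument, in the
manner of the Lieb-Mattis ordering of spin levels.\cite{lm62} What has to be
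found is a basis in which no off-diagonal element of $H$ is positive.

For the hole we use the states
\begin{equation}
|jm\lambda\rangle=(\mathbf M_{jm}-i\lambda\mathbf E_{jm})/\sqrt2,\qquad
\lambda=\pm1,
\end{equation}
which are eigenstates of the helicity $\Lambda=i\mathbf n\times$. We quantize
them along the direction of the electron, and write $K$ for the projection of
$\mathbf j$ on that axis, with $|K|\le\min(j,J)$. A state of given $J$ and $J_z$
is then a set of amplitudes $\psi_{jK\lambda}(r_e)$. There are three kinds of
off-diagonal elements.

(i) The electron term changes only $K$. In this rotating frame
$\mathbf l^2=(\mathbf J-\mathbf j)^2$ has the diagonal elements $J(J+1)+L-2K^2$,
and \cite{pa74}
\begin{align}
\langle K+1|\mathbf l^2|K\rangle=-\big[&(J-K)(J+K+1)\nonumber\\
&\times(j-K)(j+K+1)\big]^{1/2}.
\end{align}

(ii) The hole term changes only $\lambda$. Since $\mathbf E_{jm}$ is
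proportional to $|jm+\rangle-|jm-\rangle$, the element is $-cL/2$.

(iii) The attraction changes only $j$, because $\gamma$ is now the polar angle
of the hole and $\cos\gamma$ commutes with $\Lambda$. By parity, its element
between $j$ and $j'=j+1$ is the mean of the electric and magnetic ones, which
are equal. On the unit sphere, integration by parts gives
\[
\int\!\cos\gamma\,\nabla Y^*_{j'K}\!\cdot\!\nabla Y_{jK}
=\frac{L+L'-2}{2}\int\!\cos\gamma\,Y^*_{j'K}Y_{jK},
\]
which is positive with the standard phases. Elements with $|j-j'|>1$ vanish, and
the diagonal elements of $1+\cos\gamma$ are positive. Thus $1+\cos\gamma$ and
all its powers have nonnegative elements. By Eq.~(\ref{cone}) so does $W$, and
those with $|j-j'|\le1$ are strictly positive.

It follows that replacing the amplitudes of a real ground state by their moduli
cannot raise the energy. The moduli therefore also form a ground state. Each of
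them obeys a radial Schr\"odinger equation with a nonnegative source, so it is
either nodeless or identically zero. In the second case all amplitudes coupled
to it vanish too. Since (i)--(iii) connect all channels, none vanishes. Equality
of the two energies then forces the original amplitudes to have a common sign.
Two such states cannot be orthogonal, so the ground state is unique.

It remains to find its parity. Inversion of the hole sends $\lambda\to-\lambda$
with the factor $(-1)^{j+1}$. A state of definite $l$ has amplitudes
proportional to the Clebsch-Gordan coefficients $\langle l0jK|JK\rangle$, so
$(-1)^l$ sends $K\to-K$ with the factor $(-1)^{J-j}$. The total parity acts as
\begin{equation}
\psi_{jK\lambda}\to(-1)^{J+1}\psi_{j,-K,-\lambda}.
\label{parity}
\end{equation}
A positive eigenvector must have the eigenvalue $(-1)^{J+1}$. This proves the
rule.

Let $E_+$ and $E_-$ be the lowest even (dark) and odd (bright) levels with
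$J=1$. We have shown that $\delta=E_--E_+>0$, and we now estimate its size. We
place both carriers in the well and omit the image term. Then $H_r$ is a
constant, which we drop, and
\[
\eta=\frac{\hbar^2}{2m_eR^2},\qquad W=\frac g\rho,\qquad
g=\frac{e^2}{\epsilon R},
\]
where $\rho=2\sin(\gamma/2)$. For $g/\eta\to0$ the dark state is an $s$ electron
with an $M1$ hole. The bright state is either an $s$ electron with an $E1$ hole
or a $p$ electron with an $M1$ hole. In that limit
\begin{equation}
\delta\simeq2\min(c,\eta).
\label{free}
\end{equation}

For general $g$ we first bound the binding energy. On functions of $\rho$,
$-\mathbf l^2=(1-\rho^2/4)\partial_\rho^2+(1/\rho-3\rho/4)\partial_\rho$. For
any $s>0$ the function $\chi=e^{-g\rho/s}$ therefore satisfies
\[
\frac{(s\mathbf l^2-W)\chi}{\chi}
=-\frac{g^2}{s}-\frac{9s}{16}+\frac{(2g\rho-3s)^2}{16s}.
\]
The smallest local energy of a positive function is a lower bound on the
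spectrum.\cite{ba37} Hence, as operators,
\begin{equation}
W\le s\,(\mathbf l^2+9/16)+g^2/s .
\label{barta}
\end{equation}
Taking $s=\eta$ gives $E_++g/2\ge2\beta-\zeta$, where
\begin{equation}
\zeta=g^2/\eta-g/2+9\eta/16>0 .
\end{equation}

By Eq.~(\ref{parity}), a state of given parity is fixed by its $\lambda=+1$
amplitudes $\psi_{jK}$. On these, $H=T_\pm-W$, where $T_\pm$ is diagonal in $j$.
In the order $K=1,0,-1$,
\begin{equation}
T_\pm=(\eta+\beta)L+\frac h2+
\begin{pmatrix}0&-v&\mp h/2\\-v&2\eta\mp h/2&-v\\ \mp h/2&-v&0\end{pmatrix},
\label{T}
\end{equation}
with $h=cL$ and $v=\eta\sqrt{2L}$. For each $j$ define
\begin{gather*}
x=(\eta+\beta)L-2\beta+\zeta,\qquad N(x)=x(x+2\eta)-4\eta^2L,\\
F(x)=\frac{x+2\eta}{N(x)}=\frac1x+F_1(x),\qquad F_1(x)=\frac{4\eta^2L}{xN(x)} .
\end{gather*}
The positive zero of $N$ is $2\eta j$, which is less than $x$. Beyond that zero,
$1/N$, $x/N$, $F$ and $x^2F_1$ are all positive and decreasing. Consider the
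inequality
\begin{equation}
F(x+h-d)+\frac1{x-d}\le F(x)+\frac1{x+h}.
\label{test}
\end{equation}
It is strict at $d=0$, because $F_1$ decreases. Its left side increases with
$d$, and it fails as $d\to\min(h,x)$. Equality thus holds at a single point
$\delta_j$, with $0<\delta_j<\min(h,x)$. We claim that
\begin{equation}
\delta\ge\inf_j\delta_j\ge\frac{c\,\eta^2}{(X+\eta)(X+c)},\qquad
X=\eta+\beta+\frac\zeta2 .
\label{bound}
\end{equation}

To prove this, note that the constant term in Eq.~(\ref{cone}) is $g/2$. We
remove it from $W$ and add the nonnegative constant that brings $E_+$ to exactly
$2\beta-\zeta$. The resulting $\tilde W$ still has nonnegative elements and a
positive diagonal, and $\delta$ is unchanged. The eigenvectors obey
$\psi_\pm=G_\pm\tilde W\psi_\pm$, with $G_\pm=(T_\pm-E_\pm)^{-1}$. Separating
the combinations $\psi_{j1}\pm\psi_{j,-1}$ in Eq.~(\ref{T}), we find
\begin{gather*}
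(G_+)_{1,\pm1}=\tfrac12\big[F(x)\pm(x+h)^{-1}\big],\\
(G_+)_{10}=v/N(x),\qquad(G_+)_{00}=x/N(x).
\end{gather*}
The other elements follow by transposition and by $K\to-K$. To obtain $G_-$,
replace $(x+h)^{-1}$ by $(x-\delta)^{-1}$, and replace $x$ elsewhere by
$x'=x+h-\delta$.

Suppose that $\delta<\delta_j$ for all $j$. Then $x'>x$, so the $00$ and $10$
elements of $G_-$ are positive and smaller than those of $G_+$. The same holds
for the $11$ element, by Eq.~(\ref{test}). Both $F(x')$ and $(x-\delta)^{-1}$
exceed $(x+h)^{-1}$, so by Eq.~(\ref{test}) both are less than $F(x)$. Their
difference is then smaller in modulus than $F(x)-(x+h)^{-1}$. Thus $|G_-|<G_+$
element by element. It follows that $|\psi_-|\le G_+\tilde W|\psi_-|$, with
strict inequality in some component. The scalar product with the positive vector
$\tilde W\psi_+$ gives
\[
(\tilde W\psi_+,|\psi_-|)<(G_+\tilde W\psi_+,\tilde W|\psi_-|)
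=(\tilde W\psi_+,|\psi_-|).
\]
This contradiction proves the first inequality in Eq.~(\ref{bound}).

For the second, rewrite Eq.~(\ref{test}) as
\[
\frac{d}{x(x-d)}+\frac{d}{(x+h)(x+h-d)}\le F_1(x)-F_1(x+h-d).
\]
The second term on the left is smaller than the first. On the right we use the
decrease of $x^2F_1$ and $N<x(x+2\eta)$. A sufficient condition for
$d\le\delta_j$ is therefore
\begin{equation}
d\le\frac{2\eta^2L}{x}\;\frac{x-d}{x+2\eta}\,
\Big[1-\frac{x^2}{(x+h-d)^2}\Big],
\label{suff}
\end{equation}
with $d<\min(h,x)$. The value $d=\eta^2Lh/[(x+2\eta)(x+h)]$ is below both $x/2$
and $h/2$. The bracket is then at least $h/(x+h)$, so Eq.~(\ref{suff}) holds.
Using $x\le XL$ and $L\ge2$ completes the proof. Since $-F'(x)\ge x^{-2}$,
Eq.~(\ref{test}) also shows that each $\delta_j$ increases with $c$. The strain
splitting $D$ can thus only improve the bound.

Equation (\ref{bound}) becomes weak when $R$ is much larger than the Bohr
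radius. Nevertheless,
\begin{equation}
\delta\ge A/R^2\quad\text{for all }R,
\label{scaling}
\end{equation}
with a constant $A>0$ that depends only on $m_e$, $B$ and $C$. To see this,
multiply all energies by $R^2$, so that only $g$ varies. For bounded $g$,
Eq.~(\ref{bound}) suffices. For large $g$ we return to the original $W$ and
build a dark trial state $\varphi$ from the real normalized bright state $\psi$.
Put $\theta=\eta+\beta+c$ and $Z_j=(T_-)_{00}-E_-=\theta L+2\eta-E_-$, which is
positive by the variational principle. Take
\begin{gather*}
\varphi_{j,\pm1}=|\psi_{j,\pm1}|,\\
\varphi_{j0}=\max\{|\psi_{j0}|,\;v(|\psi_{j1}|+|\psi_{j,-1}|)/Z_j\}.
\end{gather*}
Taking moduli does not raise any off-diagonal term. Increasing the $K=0$
amplitude moves it to the minimum of its quadratic kinetic form and increases
the attraction. Finally, $(T_+)_{00}=(T_-)_{00}-cL$. With
$Y=\sum_jL\varphi_{j0}^2$ we obtain
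$\langle\varphi|T_+-W-E_-|\varphi\rangle\le-cY$ and $\|\varphi\|^2\le1+Y/2$. The
weight $n_j=\sum_K\psi_{jK}^2$ is at most $\varphi_{j0}^2(1+Z_j^2/v^2)$. Hence
\begin{equation}
\delta\ge\frac{cY}{1+Y/2},\qquad
Y\ge\sum_j\frac{2\eta^2L^2\,n_j}{Z_j^2+2\eta^2L}.
\label{Y}
\end{equation}
By Eq.~(\ref{barta}), $Z_j\le\theta L+O(g^2)$. The coefficients of $n_j$ with
$j>j_0=g/32\theta$ are therefore bounded below by a positive constant. It
remains to show that the total weight $P$ of these $j$ does not tend to zero.

Split $\psi$ at $j_0$ into $\psi_<+\psi_>$. Since $W$ is a positive operator,
$\langle W\rangle\le2\langle W\rangle_<+2\langle W\rangle_>$. We apply
Eq.~(\ref{barta}) with $s=\eta/2$ to $\psi_>$, and with $s=g/(j_0+2)$ to
$\psi_<$, where $l\le j_0+1$. The result is
\[
E_-\ge-4g(j_0+2)-(4g^2/\eta+9\eta/16)P .
\]
For an upper bound, take a pure $K=1$ state in which the $j=1$ hole function, of
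modulus proportional to $\cos^2(\gamma/2)$, is multiplied by
$\cos^{2n}(\gamma/2)$. It has $\langle L\rangle=2+n^2/(2n+2)\le2+n/2$ and
$\langle1/\rho\rangle\ge\langle\rho^2\rangle^{-1/2}=\sqrt{(n+2)/2}$. Choosing
$n=g^2/2\theta^2$ gives $E_-\le2\theta-g^2/4\theta$. The two bounds imply
$P\ge\eta/32\theta-O(1/g)$, which proves Eq.~(\ref{scaling}).

We next restore the spin. The electron-hole exchange is a nonnegative operator
that acts only on singlets. The ground state is therefore a triplet eigenstate
of $H$, with energy $E_0\le E_+$. The lowest absorbing singlet lies at
$E_-+\Delta_x$, where $\Delta_x\ge0$ is its exchange splitting. The Stokes shift
obeys
\begin{equation}
\Delta_S\ge\Delta_x+\delta .
\label{stokes}
\end{equation}

Within the subband, a bulk spin-orbit splitting $\Delta$ gives
$H_{so}=-(\Delta/3)\Lambda\,\boldsymbol\sigma\cdot\mathbf n$, so that
$H_{so}^2=\Delta^2/9$. Its trace over a spin triplet vanishes, so the new ground
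state $\Phi$ has an energy $E_\Phi\le E_0$. Its mean value in a singlet also
vanishes. The absorbing singlet may now be distributed over several lines, but
its mean energy is unchanged. Measured from that mean, Eq.~(\ref{stokes}) holds
for any $\Delta$, although satellite lines can lie lower.

The ground state also stays nearly dark when $\Delta\ll3\delta$. Let $Q$ project
onto the odd $J=1$ orbital states, and let $H'$ be $H$ plus the exchange. Then
$(H'-E_\Phi)Q\Phi=-QH_{so}\Phi$, and $H'-E_\Phi\ge\delta$ on these states. Hence
\begin{equation}
\|Q\Phi\|^2\le(\Delta/3\delta)^2 .
\label{weight}
\end{equation}

For the hole alone, $H_{so}$ can be diagonalized exactly. Since
$\mathbf j\cdot\mathbf n=\Lambda$, it reduces within a multiplet to
$-(\Delta/3L)\,\mathbf j\cdot\boldsymbol\sigma$. At total angular momentum $3/2$
its diagonal elements are thus $-\Delta/6$ for $j=1$ and $\Delta/6$ for $j=2$.
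The value of $H_{so}^2$ fixes the squared off-diagonal element as $\Delta^2/12$.
The $1P_{3/2}$ level mixes $M1$ with $E2$, and $1S_{3/2}$ mixes $E1$ with $M2$.
With $y=2\beta+\Delta/6$, the two $2\times2$ problems give
\begin{align}
E(1S_{3/2})-E(1P_{3/2})={}&\sqrt{(y+3c)^2+\Delta^2/12}\nonumber\\
&-\sqrt{(y-c)^2+\Delta^2/12}-2c .
\end{align}
Squaring twice shows that this is positive if $3y^2+6yc>\Delta^2/12$, which is
always true. The spin-orbit interaction never reverses the order of these two
levels.

Strain gives an exact ordering of the orbital hole levels in thick wells too.
Let the hole be confined between two concentric impenetrable spheres, with any
$V(r)$ between them. In Eq.~(\ref{radial}) we substitute
$\sqrt L\,b/r=a'+a/r-S$, use $\int2aa'dr/r=\int a^2dr/r^2$, and complete the
square in $S$. The last integral in that equation becomes
\[
\int\!\Big[C_0\Big(S+\frac{2Ba}{C_0r}\Big)^2
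+\Big(D-\frac{4B(B+C_0)}{C_0r^2}\Big)a^2\Big]dr .
\]
Suppose that throughout the well
\begin{equation}
D(r)>\frac{2\hbar^2}{(m_h-m_l)\,r^2}.
\label{thick}
\end{equation}
The integral is then positive unless $a=S=0$, which implies $b=0$. For every
$j\ge1$ the lowest electric level therefore lies strictly above the lowest
magnetic one, and the latter increases with $j$. For $j=0$ only $a$ is present,
and Eq.~(\ref{radial}) gives $\mathcal E>\mathcal T_1[a]$. The hole ground state
is thus $M1$. Since $V$ is arbitrary, this remains true in the mean field of an
$s$ electron. We have not extended the fully correlated parity rule to thick
wells.

To illustrate the magnitudes, we use the CdS parameters of
Ref.~\onlinecite{dw06}: $m_e=0.21m_0$, $\Delta=68$ meV, $\gamma_1=2.31$ and
$\gamma_2=0.79$. They give $m_0/m_h=\gamma_1-2\gamma_2=0.73$ and
$m_0/m_l=\gamma_1+4\gamma_2=5.47$. Equation (\ref{Chard}) yields
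$C=15.0$ eV\,\AA$^2$. For an ideal thin well with $R=10$ \AA{} and
$\epsilon=5.4$ we have, in eV, $\eta=0.181$, $\beta=0.028$, $c=0.150$, $g=0.267$
and $\zeta=0.361$.

Take $d=0.10$ eV. For $j=1$ the two sides of Eq.~(\ref{test}) are 2.99 and
3.06 eV$^{-1}$. For $j=2$ the right side of Eq.~(\ref{suff}) is 0.108 eV, and
each of its three factors increases with $j$. Hence $\delta>0.10$ eV with all
correlations included, to be compared with the uncorrelated value of 0.30 eV
from Eq.~(\ref{free}). By Eq.~(\ref{weight}), the bright admixture in the ground
state is below 6\%.

For the thick-well condition we take the round values $|b_v|=1$ eV, $\nu=1/3$
and $\kappa_0=0.07$. Equations (\ref{strain}) and (\ref{thick}) then require an
outer well radius below $r_{co}^3/(31\ \text{\AA}^2)$. This limit is 12 \AA{}
for a 7.2 \AA{} core and already 32 \AA{} for a 10 \AA{} core.

These figures are not predictions for the structures of Ref.~\onlinecite{pb03},
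which have $w/R$ up to 0.6 and penetrable barriers. The symmetries can be
compared, however. In the group $T_d$, the $M1$ hole belongs to $\Gamma_4$, and
$H_{so}$ splits it into a $\Gamma_8$ ground level and a $\Gamma_6$ level. The
$E1$ hole belongs to $\Gamma_5$ and gives $\Gamma_8$ and $\Gamma_7$. In all four
heterostructures of Table~II of Ref.~\onlinecite{pb03}, the top valence levels
are $\Gamma_8$ and then $\Gamma_6$, 11 to 22 meV apart. In the plain ZnS NC they
are $\Gamma_8$ and $\Gamma_7$. The heterostructures thus show the ordering
derived here. This suggests that the enhanced shift found in that work is at
least partly orbital in origin.

%\section{Conclusion}

In summary, the lowest exciton of each angular momentum in a thin spherical well
is forbidden by its spatial symmetry. This holds with compressive strain and
dielectric confinement, and no amount of Coulomb correlation reverses it. The
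Stokes shift exceeds the exchange splitting by an orbital term, which obeys
Eqs.~(\ref{bound}) and (\ref{scaling}) when both carriers are in the well. In
thick wells, a strain above the threshold (\ref{thick}) enforces the same order
of the hole levels. An effect previously found by computation in individual NC's
is thereby established, within the spherical multiband model, for a whole class
of nanoheterostructures.

\end{document}
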